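\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\sc Forced and inhomogeneous vibrations of a cubic membrane with rational period}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We look for $T$-periodic solutions of
$$u_{tt}-\Delta u+q(t,x)u^3=f(t,x)$$
with Dirichlet conditions in a box of dimension $N\geq2$, where $T^2$ is commensurable with the squares of the sides. Every nonzero eigenvalue of the wave operator then has infinite multiplicity, and the compactness used for the vibrating string is lost. For $q\equiv1$ we obtain an unbounded sequence of solutions for every smooth force vanishing on the boundary, whatever its size. For $f=0$ we obtain such a sequence for every smooth positive coefficient $q$, after adding to $q$ any nonnegative constant outside a countable set. The solutions are superpositions of many standing waves of very high frequency.
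\end{abstract}

\section*{Introduction}
\setcounter{section}{1}

The subject of this paper is the problem
\begin{equation}\label{W}
\left\{
\begin{array}{ll}
u_{tt}-\Delta u+q(t,x)u^3=f(t,x)&\hbox{in }\R\times\Omega,\\
u=0&\hbox{on }\R\times\partial\Omega,\\
u(t+T,x)=u(t,x),
\end{array}
\right.
\end{equation}
where $\Omega=(0,L_1)\times\dots\times(0,L_N)$ and the period $T$ is prescribed. For $N=1$ and $T/L_1$ rational there is a classical theory. Rabinowitz found forced \cite{Rab67} and free \cite{Rab78} vibrations, and a dual variational proof was given by Brezis, Coron and Nirenberg \cite{BCN} (see also the survey \cite{Brezis}). Tanaka \cite{Tanaka} obtained infinitely many solutions for a force of arbitrary size. The results on superlinear problems rely on the fact that the wave operator of the string has a compact inverse on its range.

For $N\geq2$ this inverse is not compact. In a box with a rational period each nonzero eigenvalue has infinite multiplicity. Nonlinearities of at most linear growth which stay between two consecutive eigenvalues can still be treated, see Amann \cite{Amann} and Mawhin \cite{Mawhin}. Superlinear equations have been solved in situations where compactness is restored, namely on spheres \cite{BenciFortunato,Zhou} and for radial functions in a ball \cite{Schechter}. The recent ground state theory of Mandel and Weth \cite{MandelWeth} allows variable coefficients, but it also assumes a compact embedding. Solutions of small amplitude, for frequencies in a Cantor set, were constructed on tori by Bourgain \cite{Bourgain} and by Berti and Bolle \cite{BertiBolle}. We know of no result on (\ref{W}) with $N\geq 2$ and a rational period that covers a large force, or a general coefficient depending on $t$ and $x$.

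We deal with both questions. Our assumptions are the following.

\medskip
\noindent{\bf (T)} $N\geq2$ and $T^2/L_i^2\in\Q$ for $i=1,\dots,N$.

\noindent{\bf (F)} $f$ is real and $T$-periodic in $t$. Its extension which is odd and $2L_i$-periodic in each $x_i$ has an absolutely convergent Fourier series.

\noindent{\bf (Q)} $q$ is $T$-periodic in $t$ and positive on $\R\times\overline\Omega$. Its extension which is even and $2L_i$-periodic in each $x_i$ has an absolutely convergent Fourier series.
\medskip

Integration by parts shows that (F) holds for every $T$-periodic $f\in C^\infty(\R\times\overline\Omega)$ vanishing on the boundary, and (Q) for every positive $T$-periodic $q\in C^\infty(\R\times\overline\Omega)$. By a {\em solution} we mean a function $u$ which has the properties listed in (F) and satisfies the equation in the sense of distributions. In particular $u$ is continuous. A sequence of solutions is {\em unbounded} if its norms in $L^2((0,T)\times\Omega)$ tend to infinity.

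\begin{Th}\label{Th1}
Assume $(T)$, $(F)$ and $q\equiv1$. Then $(\ref{W})$ has an unbounded sequence of solutions. If the odd extension of $f$ is of class $C^\infty$, then so are these solutions.
\end{Th}

No smallness, symmetry in time or nonresonance condition is imposed on $f$. The second result allows a coefficient of arbitrary oscillation.

\begin{Th}\label{Th2}
Assume $(T)$, $(Q)$ and $f=0$. For all but countably many $\lambda\geq0$, problem $(\ref{W})$ with $q+\lambda$ in place of $q$ has an unbounded sequence of solutions. If the even extension of $q$ is of class $C^\infty$, then so are these solutions.
\end{Th}

We do not know whether the exceptional set in Theorem \ref{Th2} is empty. The proofs use both the degree and the sign of the nonlinearity.

Our method takes advantage of the infinite multiplicity. We superpose $n$ standing waves which belong to one eigenvalue and have very large frequencies. In the limit they interact only through averages. Each wave has a small fixed amplitude, while $n$ is large, so together they produce a large effective mass. This makes the response to $f$ small. The main work is to invert the linearized operator, for which we show that a resonant cluster of Fourier modes meets at most $2(N+1)$ of the $n$ waves.

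Several ingredients have close predecessors. Generic frequencies and resonance graphs appear in the work of Procesi and Procesi \cite{ProcesiProcesi} and Wang \cite{Wang} on small solutions of Schr\"odinger equations. A parity argument for determinants, of the kind used in Lemma \ref{LemInv}, appears in Gentile and Procesi \cite{GentileProcesi}. Lemma \ref{LemShell} $(b)$ is a variant of the separation lemmas going back to \cite{Bourgain}. We also use the method of limit operators \cite{RRS} and the finite dimensional reduction of \cite{ACE}.

Section \ref{SecSetting} introduces the function spaces and describes the resonant clusters. In Section \ref{SecGlue} we show that a nondegenerate solution of a limit problem gives a solution of (\ref{W}). Theorem \ref{Th1} is proved in Section \ref{SecForced}, and Theorem \ref{Th2} in Section \ref{SecVariable}.

\section{Functional setting}\label{SecSetting}

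Put $d:=N+1\geq3$ and $\T:=\R/2\pi\Z$, and write $\av{\cdot}$ for the mean value over a torus. We extend the data as in (F) and (Q), rescale the variables, and multiply $u$ and the equation by positive constants. By (T), problem (\ref{W}) becomes
\begin{equation}\label{Wt}
\Box u+qu^3=f\quad\hbox{on }\T^d,\qquad \Box:=b_0\partial_0^2-\sum_{i=1}^Nb_i\partial_i^2,\qquad\av q=1,
\end{equation}
with positive integers $b_i$. A function of $y=(y_0,\dots,y_N)$ will be called {\em odd} if it is real and odd in each of $y_1,\dots,y_N$. Thus $u$ and $f$ are odd, and $q$ is even in these variables. The symbol of $\Box$ is $-Q$, where
$$Q(\eta):=b_0\eta_0^2-\sum_{i=1}^Nb_i\eta_i^2.$$
The associated bilinear form is denoted by $Q(\cdot,\cdot)$.

We identify a distribution on a torus with its Fourier coefficients and put
$$|h|_1:=\sum|\hat h|,\qquad |h|_\infty:=\sup|\hat h|,\qquad |h|_-:=\sum_{\eta\in\Z^d}\frac{|\hat h(\eta)|}{1+|Q(\eta)|}.$$
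The first norm defines the Wiener algebra $A$, and the third one a space $A^-\supset A$. The subscript $o$ indicates odd elements.

\subsection{Generic frequencies}

Let $m=b_0\ell^2$ with an integer $\ell\geq1$, and let $n\geq1$. The quadric $\cQ:=\{\zeta\in\C^d:Q(\zeta)=m\}$ is irreducible and contains $(\ell,0,\dots,0)$. Since $Q$ is indefinite and $d\geq3$, the group $SO(Q,\Z)$ is Zariski dense in $SO(Q,\C)$ by Borel's density theorem \cite{Borel}. Hence the integer points are Zariski dense in $\cQ^n$.

Enumerate the polynomials with rational coefficients which do not vanish identically on $\cQ^n$. Choose an integer point $\zeta_\nu=(\zeta^1_\nu,\dots,\zeta^n_\nu)\in\cQ^n$ at which the first $\nu$ of them are nonzero. This sequence has the following property.

\medskip
\noindent{\bf (G)} Every nonzero rational function on $\cQ^n$ with rational coefficients is defined and nonzero at $\zeta_\nu$ for all large $\nu$.
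\medskip

Let $\Gamma:=\Z^d\times(\Z^d)^n$. We say that $\gamma=(k,a^1,\dots,a^n)\in\Gamma$ {\em involves the block} $j$ if $a^j\neq0$. Writing $\circ$ for the componentwise product, we put
$$\pi\gamma:=k+\sum_{j=1}^na^j\circ\zeta^j,\qquad P(\gamma):=Q(\pi\gamma).$$
These are polynomial functions on $\cQ^n$. Their values at $\zeta_\nu$ are denoted by $\pi_\nu\gamma$ and $P_\nu(\gamma)$. By (G), $\pi_\nu$ is injective on any given finite set when $\nu$ is large. We shall use the identity
\begin{equation}\label{eqQa}
Q(a\circ\zeta)=ma_0^2+\sum_{i=1}^Nb_i(a_0^2-a_i^2)\zeta_i^2\qquad(\zeta\in\cQ),
\end{equation}
in which $\zeta_1,\dots,\zeta_N$ may take arbitrary values.

\begin{Lem}\label{LemConst}
Let $a\in\Z^d\setminus\{0\}$ and $c\in\C^d$. If $\zeta\mapsto Q(c+a\circ\zeta)$ is constant on $\cQ$, then $c=0$ and $|a_0|=\dots=|a_N|$.
\end{Lem}
\begin{proof}
Changing the sign of $\zeta_i$ gives $c_ia_i=0$ for every $i$. Then (\ref{eqQa}) gives $a_i^2=a_0^2$. So no $a_i$ vanishes, and $c=0$.
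\end{proof}

Let $X_0\subset\Gamma$ consist of the points which involve no block. For $j\geq1$ let $X_j$ consist of the points with $k=0$ which involve only the block $j$ and satisfy $|a^j_0|=\dots=|a^j_N|=r$ for some $r\geq1$. Put $X:=X_0\cup\dots\cup X_n$. Then $P(\gamma)$ is a constant for $\gamma\in X$. It equals $Q(k)$ on $X_0$ and $mr^2$ on $X_j$. By Lemma \ref{LemConst} and (G),
\begin{equation}\label{eqOffX}
|P_\nu(\gamma)|\to\infty\quad\hbox{for }\gamma\notin X.
\end{equation}

\subsection{Resonant clusters}

We regard $\Z\cup\{\infty\}$ as the one point compactification of $\Z$. For $D:\Gamma\to\Z\cup\{\infty\}$ put $Z_D:=\{\gamma:D(\gamma)\neq\infty\}$. Let $D^X$ equal $P$ on $X$ and $\infty$ elsewhere, and let $D^0$ equal $P$ on $X_0$ and $\infty$ elsewhere.

A sequence $\eta_\nu\in\Z^d$, indexed by an infinite set of $\nu$, is {\em escaping} if for every $\gamma\in\Gamma$ we have $\eta_\nu+\pi_\nu\gamma\neq0$ for large $\nu$. Let $\cD_0$ be the set of all pointwise limits
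$$D(\gamma)=\lim_\nu Q(\eta_\nu+\pi_\nu\gamma)$$
with $(\eta_\nu)$ escaping. This set is invariant under translations of $\Gamma$. We call two points of $Z_D$ {\em adjacent} if their difference involves at most two blocks. A {\em cluster} is a connected component of the resulting graph.

\begin{Lem}\label{LemCluster}
Let $D\in\cD_0$. For each cluster there is a set $J$ of at most $2d$ blocks such that the differences of its points involve only blocks from $J$.
\end{Lem}
\begin{proof}
We may assume that the cluster contains $0$. Suppose that $\gamma_1,\dots,\gamma_{s-1}$ have been chosen in it, and that some point of the cluster involves a block which none of them involves. Let $\gamma_s$ be the first point with this property on a path from $0$ to that point. It involves one or two new blocks. It suffices to show that this procedure cannot produce $\gamma_1,\dots,\gamma_{d+1}$.

Suppose that it does. Put $p_s:=\pi\gamma_s\in K^d$, where $K$ is the field of rational functions on $\cQ^n$ over $\Q$. For large $\nu$, the equations
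\begin{equation}\label{eqCentre}
2Q(\eta,p_s)+Q(p_s)=D(\gamma_s)-D(0),\qquad s=1,\dots,d+1,
\end{equation}
hold at $\zeta_\nu$ with $\eta=\eta_\nu$. Let $s$ be the first index such that $p_s$ is a $K$-linear combination of $p_1,\dots,p_{s-1}$. Let $j$ be a block which is new at step $s$, and let $K'\subset K$ consist of the functions independent of $\zeta^j$. Write $p_s=\pi\gamma'+a\circ\zeta^j$, where $a\neq0$ and $\gamma'$ does not involve $j$.

The first $s-1$ equations in (\ref{eqCentre}) are independent linear equations for $\eta$ over $K'$. Let $\eta_*\in(K')^d$ be any solution. For large $\nu$ the vector $\eta_*(\zeta_\nu)-\eta_\nu$ is $Q$-orthogonal to $p_1,\dots,p_{s-1}$ evaluated at $\zeta_\nu$, hence also to $p_s$. By (G), $\eta_*$ satisfies the $s$-th equation identically. Therefore $Q(\eta_*+\pi\gamma'+a\circ\zeta^j)$ does not depend on $\zeta^j$, and Lemma \ref{LemConst} gives $\eta_*=-\pi\gamma'$.

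So the first $s-1$ equations have only one solution, which forces $s-1=d$. Then $\eta_\nu=\eta_*(\zeta_\nu)=-\pi_\nu\gamma'$ for large $\nu$. This is impossible, because $(\eta_\nu)$ is escaping.
\end{proof}

\begin{Lem}\label{LemShell}
Let $D\in\cD_0$ and $Z^m:=\{\gamma:D(\gamma)=m\}$.\\
$(a)$ No two points of $Z^m$ differ by $2\beta$ with $\beta\in X_j$, $j\geq1$, $P(\beta)=m$.\\
$(b)$ Let $Y\subset Z^m$ lie in one cluster. Suppose that all its points have the same component $k$, and that $Y$ is connected by steps of Euclidean length at most $2\sqrt d$. Then the number of points of $Y$ is bounded by a constant depending only on $d$.
\end{Lem}
\begin{proof}
$(a)$ Suppose that $\gamma,\gamma+2\beta\in Z^m$, and put $\eta:=\eta_\nu+\pi_\nu\gamma$, $\xi:=\pi_\nu\beta$. For large $\nu$ we have $Q(\eta)=Q(\xi)=Q(\eta+2\xi)=m$, so $Q(\eta,\xi)=-m$. This is the case of equality in the reversed Cauchy--Schwarz inequality for the Lorentzian form $Q$. Hence $\eta=-\xi$, which is impossible for an escaping sequence.

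$(b)$ We may assume that $0\in Y$. By Lemma \ref{LemCluster}, $Y$ lies in a coordinate lattice of dimension at most $2d^2$. Consider a finite relation $\sum c_\gamma=0$, $\sum c_\gamma\gamma=0$, with $\gamma\in Y$ and $c_\gamma\in\Q$. Since $Q(\eta_\nu+\pi_\nu\gamma)=m$, we get $\sum c_\gamma P_\nu(\gamma)=0$ for large $\nu$. By (G), $\sum c_\gamma P(\gamma)=0$ identically. We average this identity over the substitutions $\zeta^j\mapsto\pm\zeta^j$ and use (\ref{eqQa}). It follows that
$$\sum_\gamma c_\gamma\sum_j(a_0^j)^2=0,\qquad\sum_\gamma c_\gamma\big((a_0^j)^2-(a_i^j)^2\big)=0\quad\hbox{for all }i,j.$$
Hence $\sum c_\gamma|\gamma|^2=0$. So $|\gamma|^2$ agrees on $Y$ with an affine function, that is, $Y$ lies on a Euclidean sphere.

Let $Y'\subset Y$ be a connected subset with at most $M$ points. The points of $Y$ in the affine span of $Y'$ lie on the sphere circumscribed about $Y'$ in that span. There are finitely many possible $Y'$ up to translation, so there are at most $M'=M'(M,d)$ such points. Therefore either $Y$ has at most $M'$ points, or it contains a connected subset with at most $M'+1$ points and a larger affine span. Starting from one point, this can be repeated at most $2d^2$ times.
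\end{proof}

\section{From the limit problem to solutions}\label{SecGlue}

Functions on $\T^{d(n+1)}$ have variables $(y,\theta^1,\dots,\theta^n)$, and their Fourier coefficients are indexed by $\Gamma$. Such a function is {\em odd} if it is real and, for each $i\geq1$, changes sign when $y_i,\theta^1_i,\dots,\theta^n_i$ all change sign. The substitution
$$v^\nu(y):=v(y,\zeta^1_\nu\circ y,\dots,\zeta_\nu^n\circ y)$$
respects products and oddness, and $|v^\nu|_1\leq|v|_1$.

Let $\Pi$ be the projection onto the Fourier modes in $X$. On these modes we define $\Box$ as multiplication by $-P$. The {\em limit problem} is
\begin{equation}\label{Lim}
\Box v+\Pi(qv^3)=f,\qquad v=\Pi v\in A_o.
\end{equation}
Any $v=\Pi v\in A_o$ has the form $w(y)+\sum_jU_j(\theta^j)$. Here $w$ is odd, and each $U_j$ is a series in the functions $e^{\pm ir\theta_0}\prod_{i\geq1}\sin r\theta_i$ with $r\geq1$. The first harmonic is
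$$\phi(\theta):=2^{d/2}\cos\theta_0\prod_{i=1}^N\sin\theta_i,\qquad\av{\phi^2}=1,\quad\av{\phi^4}=(3/2)^d.$$

Given $V\in A(\T^{d(n+1)})$ and $D:\Gamma\to\Z\cup\{\infty\}$, we define the {\em limit operator}
$$(L_Dh)(\gamma):=-D(\gamma)h(\gamma)+\sum_{\gamma'\in Z_D}\hat V(\gamma-\gamma')h(\gamma'),\qquad\gamma\in Z_D.$$
We regard it as a bounded operator from $\{h:(1+|D|)h\in\ell^\infty(Z_D)\}$ to $\ell^\infty(Z_D)$. Every bounded solution of $L_Dh=0$ belongs to this domain.

\begin{Th}\label{ThGlue}
Let $v=w(y)+\sum_jU(\theta^j)$ solve $(\ref{Lim})$, where $U$ is even in $\theta_0$ and $\alpha:=\av{U\phi}\neq0$. Put $V:=3qv^2$ and suppose that:\\
$(L1)$ $L_D$ is injective for every $D\in\cD_0\cup\{D^0\}$.\\
$(L2)$ The odd elements of the kernel of $L_{D^X}$ are spanned by $\partial_0U(\theta^j)$, $j=1,\dots,n$.\\
Then $(\ref{Wt})$ has a solution $u\in A_o$ with $\av{u^2}\geq n\alpha^2/2$. If $q$ and $f$ are of class $C^\infty$, then so is $u$.
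\end{Th}
\begin{proof}
For $\tau\in\T^n$ let $v_\tau$ be obtained from $v$ by replacing each $\theta^j_0$ with $\theta^j_0+\tau_j$. It also solves (\ref{Lim}). Since $\Box U\in A$, the map $\tau\mapsto v_\tau\in A$ is of class $C^1$. Put
$$z:=v_\tau^\nu,\qquad L_\nu:=\Box+3qz^2.$$
Let $\phi_j$ and $\psi_j$ be the functions on $\T^d$ obtained from $\phi(\theta^j)$ and $\partial_0\phi(\theta^j)$ by the same shift and substitution. The shift only conjugates the limit operators by a unimodular diagonal matrix. In the compactness arguments below we may assume that $\tau$ converges, and we suppress it.

We use the following passage to the limit. Suppose that $|h_\nu|_\infty$ and $|L_\nu h_\nu|_\infty$ are bounded, and let $\eta_\nu\in\Z^d$. Along a subsequence, for every $\gamma$,
$$Q(\eta_\nu+\pi_\nu\gamma)\to D(\gamma),\qquad\hat h_\nu(\eta_\nu+\pi_\nu\gamma)\to h(\gamma).$$
We have
$$\widehat{L_\nu h_\nu}(\eta)=-Q(\eta)\hat h_\nu(\eta)+\sum_\gamma\hat V(\gamma)\hat h_\nu(\eta-\pi_\nu\gamma).$$
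Hence $h=0$ outside $Z_D$, and by dominated convergence
\begin{equation}\label{eqPass}
\widehat{L_\nu h_\nu}(\eta_\nu+\pi_\nu\gamma)\to(L_Dh)(\gamma)\quad\hbox{for }\gamma\in Z_D.
\end{equation}
If $\eta_\nu=0$, then $D=D^X$ by (\ref{eqOffX}).

\smallskip
\noindent{\em Step 1.} There are a finite set $F\subset X$ and $C>0$ such that, for large $\nu$, all $\tau$ and all bounded sequences $\hat h$,
\begin{equation}\label{eqApriori}
|h|_\infty\leq C\Big(|L_\nu h|_\infty+\max_{\gamma\in F}|\hat h(\pi_\nu\gamma)|\Big).
\end{equation}

First we check that the kernel of $L_{D^X}$ is finite dimensional. The part of its matrix which connects two different sets $X_i$, $X_j$ has finite rank. Indeed, the entries are
$$6\widehat{qw}(k)\hat U(a)+3\hat q(k)\widehat{U^2}(a)\qquad\hbox{or}\qquad6\hat U(a)\hat U(a').$$
So on a subspace of finite codimension in the kernel the equations on $X_0,\dots,X_n$ decouple. There the component on $X_0$ vanishes by $(L1)$. The component on $X_j$ is determined by the finitely many coordinates with $mr^2\leq2|V|_1$. This proves the claim. Choose $F$ so that no nonzero element of the kernel vanishes on $F$.

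If (\ref{eqApriori}) fails, then along a subsequence there are $h_\nu$ with $|h_\nu|_\infty=1$ for which the bracket on the right tends to $0$. By (\ref{eqPass}) with $\eta_\nu=0$ and the choice of $F$, we get $\hat h_\nu(\pi_\nu\gamma)\to0$ for every $\gamma$. Now choose $\eta_\nu$ with $|\hat h_\nu(\eta_\nu)|\geq1/2$. This sequence is escaping. Then (\ref{eqPass}) gives $D\in\cD_0$ and a nonzero element of the kernel of $L_D$, contrary to $(L1)$.

\smallskip
\noindent{\em Step 2.} For large $\nu$ the operator
$$M_\nu:A_o\times\R^n\to A_o^-\times\R^n,\qquad M_\nu(h,\mu):=\Big(L_\nu h+\sum_j\mu_j\psi_j,\ (\av{h\psi_j})_j\Big),$$
is invertible, and its inverse is bounded uniformly in $\nu$ and $\tau$.

We claim that for odd bounded sequences
\begin{equation}\label{eqBorder}
|h|_\infty+|\mu|\leq C\Big(\Big|L_\nu h+\sum_j\mu_j\psi_j\Big|_\infty+\sum_j|\av{h\psi_j}|\Big).
\end{equation}
Otherwise we normalize the left side to be $1$ and pass to the limit with $\eta_\nu=0$. We obtain an odd $h$ on $X$ and $\mu\in\R^n$ such that
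$$L_{D^X}h+\sum_j\mu_j\partial_0\phi(\theta^j)=0,\qquad\av{h\,\partial_0\phi(\theta^j)}=0\quad\hbox{for all }j.$$
We pair the first equation with $\partial_0U(\theta^j)$, which lies in $A$ and in the kernel of $L_{D^X}$. Since $\av{\partial_0U\,\partial_0\phi}=\alpha\neq0$, we get $\mu=0$. Then $h=0$ by $(L2)$ and the second equation. Now (\ref{eqApriori}) contradicts the normalization, and (\ref{eqBorder}) follows.

By the formula for $L_\nu$, the right side of (\ref{eqBorder}) also controls $\sup(1+|Q|)|\hat h|$. This is the norm of the dual of $A_o^-$, and the adjoint of $M_\nu$ is given by the same formula as $M_\nu$. So the adjoint is uniformly bounded below. Hence $M_\nu$ is onto, with uniformly bounded preimages. It is injective by (\ref{eqBorder}).

\smallskip
\noindent{\em Step 3.} We construct the solution. By (\ref{Lim}) we have $\Box z+qz^3-f=\big((1-\Pi)(qv_\tau^3)\big)^\nu$. Therefore, by (\ref{eqOffX}),
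$$|\Box z+qz^3-f|_-\leq\sum_{\gamma\notin X}\frac{|\widehat{qv^3}(\gamma)|}{1+|P_\nu(\gamma)|}\to0.$$
Moreover $\av{z\psi_j}\to0$ and $\av{z\phi_j}\to\alpha$, uniformly in $\tau$, and $|z|_1\leq|v|_1$. We apply Step 2 and the contraction principle. For large $\nu$ we obtain $u_\tau\in A_o$ and $\mu(\tau)\in\R^n$ such that
\begin{equation}\label{eqRed}
\Box u_\tau+qu_\tau^3-f+\sum_j\mu_j\psi_j=0,\qquad\av{u_\tau\psi_j}=0,
\end{equation}
and $\sup_\tau|u_\tau-z|_1\to0$ as $\nu\to\infty$. They are unique in a ball of fixed small radius about $(z,0)$. By the implicit function theorem and (\ref{eqRed}), $u_\tau$ and $\Box u_\tau$ are $C^1$ functions of $\tau$ with values in $A$.

Let $\tau$ be a critical point on $\T^n$ of the function
$$\tau\mapsto\Big\langle\tfrac12u_\tau\Box u_\tau+\tfrac14qu_\tau^4-fu_\tau\Big\rangle.$$
Then $\sum_j\mu_j\av{\psi_j\,\partial_{\tau_i}u_\tau}=0$ for every $i$. Differentiating the constraint in (\ref{eqRed}) gives
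$$\av{\psi_j\,\partial_{\tau_i}u_\tau}=\delta_{ij}\av{u_\tau\phi_j},$$
and $\av{u_\tau\phi_j}$ is close to $\alpha\neq0$. Hence $\mu=0$ and $u:=u_\tau$ solves (\ref{Wt}). The $\phi_j$ are orthonormal for large $\nu$, so Bessel's inequality gives $\av{u^2}\geq n\alpha^2/2$.

\smallskip
\noindent{\em Step 4.} We prove regularity. For large $\nu$, estimate (\ref{eqApriori}) also holds for $L:=\Box+3qu^2$, with $2C$ in place of $C$. So the adjoint of $L:A\to A^-$ has closed range and finite dimensional kernel. That kernel contains the kernel of $L$. Hence $L$ is Fredholm, and there is a finite set $F'\subset\Z^d$ such that
\begin{equation}\label{eqFred}
|h|_1\leq C'\Big(|Lh|_1+\sum_{\eta\in F'}|\hat h(\eta)|\Big)\qquad(h\in A).
\end{equation}

Let $q,f\in C^\infty$. Let $\tilde u$ be a small translate of $u$ in a coordinate direction, and let $\delta$ denote the corresponding difference quotient. Then
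$$\Box\,\delta u+q(u^2+u\tilde u+\tilde u^2)\,\delta u=\delta f-(\delta q)\tilde u^3.$$
The coefficient of $\delta u$ tends to $3qu^2$ in $A$. By (\ref{eqFred}), $\delta u$ is bounded in $A$, so the first derivatives of $u$ lie in $A$.

Suppose that the derivatives of order at most $s$ lie in $A$, where $s\geq1$, and let $h$ be one of order $s$. Then $Lh$ and $3qu^2$ have first derivatives in $A$. Applying (\ref{eqFred}) to $\delta h$ shows that $h$ does too. By induction $u\in C^\infty$.
\end{proof}

\section{Forced vibrations}\label{SecForced}

We first write (\ref{Lim}) in components. By oddness, $\av{qw}=\av{U_j}=\av{U_j^3}=0$. With $\sigma:=\sum_j\av{U_j^2}$ and $S:=3\sigma+3\av{qw^2}$, the limit problem is
\begin{equation}\label{Sys}
\left\{
\begin{array}{l}
\Box w+q(w^3+3\sigma w)=f,\\[2pt]
(\Box+S-3\av{U_j^2})U_j+\Pi(U_j^3)=0,\qquad j=1,\dots,n.
\end{array}
\right.
\end{equation}
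Put
$$\kappa:=(3/2)^d-3.$$
This number is positive because $d\geq3$. We fix a small $\alpha_0>0$, depending only on $d$, such that $5\kappa\alpha_0^2<1/2$. A further smallness condition is imposed in Lemma \ref{LemInv}. We take
$$n:=\lfloor m/(3\alpha_0^2)\rfloor.$$
In this section $o(1)$ and $O(1/m)$ refer to $m=b_0\ell^2\to\infty$, with $\alpha_0$ and $f$ fixed.

\begin{Lem}\label{LemLimit}
Let $q\equiv1$. For large $m$, system $(\ref{Sys})$ has a solution with $U_1=\dots=U_n=U$, where $U$ is even in $\theta_0$, such that $\alpha:=\av{U\phi}\in[\alpha_0/2,2\alpha_0]$ and
$$|U-\alpha\phi|_1=O(1/m),\qquad S=m-\kappa\alpha^2+O(1/m),\qquad|w|_1=o(1).$$
If $f=0$ then $w=0$, and the same functions solve $(\ref{Sys})$ for every $q$ with $\av q=1$.
\end{Lem}
\begin{proof}
For the moment we treat $\alpha\in[\alpha_0/2,2\alpha_0]$ as a parameter and $S=m+\eps$ as an unknown. Write $U=\alpha\phi+U'$, where $U'$ is even in $\theta_0$ and contains only the harmonics $r\geq2$. On these harmonics $\Box+m$ has an inverse of norm at most $1/(3m)$. The component of the second equation along $\phi$ is
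$$\eps\alpha+\av{U^3\phi}-3\alpha\av{U^2}=0.$$
We use it to express $\eps$ through $U'$, and solve for $U'$ by contraction. This gives $|U'|_1=O(1/m)$ and $\eps=-\kappa\alpha^2+O(1/m)$, both continuous in $\alpha$.

In particular the distance from $S$ to $\Z$ is at least $\kappa\alpha_0^2/8$. So $(\Box+S)^{-1}$ is bounded on $A$, uniformly in $m$. By dominated convergence, $|(\Box+S)^{-1}f|_1=o(1)$ uniformly in $\alpha$. Hence the equation
$$(\Box+S)w+w^3-3\av{w^2}w=f$$
has a unique small solution in $A_o$. It is continuous in $\alpha$, and $|w|_1=o(1)$.

It remains to satisfy $3n\av{U^2}+3\av{w^2}=S$. The quotient of the two sides tends to $1/4$ at $\alpha=\alpha_0/2$ and to $4$ at $\alpha=2\alpha_0$. The intermediate value theorem gives the required $\alpha$. The last assertion is clear from (\ref{Sys}).
\end{proof}

From now on $v=w+\sum_jU(\theta^j)$ denotes this solution and $V=3qv^2$. The coefficient $\hat V(\gamma)$ vanishes if $\gamma$ involves more than two blocks. So for $D\in\cD_0$ the operator $L_D$ is a direct sum over clusters. On a cluster with the set of blocks $J$ from Lemma \ref{LemCluster}, we may replace $V$ by its average over the remaining blocks,
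\begin{equation}\label{eqVJ}
V_J=3q\Big[\Big(w+\sum_{j\in J}U(\theta^j)\Big)^2+(n-|J|)\av{U^2}\Big].
\end{equation}

\begin{Lem}\label{LemInv}
Let $q\equiv1$. If $\alpha_0$ is small enough and $m$ is large, then $L_D$ is invertible for every $D\in\cD_0\cup\{D^0\}$.
\end{Lem}
\begin{proof}
We have $L_{D^0}=\Box+S+o(1)$, which is invertible. Let $D\in\cD_0$ and consider one cluster. Since $|J|\leq2d$, Lemma \ref{LemLimit} and (\ref{eqVJ}) give, in the norm of $A$,
$$V_J=m+\alpha^2W+o(1),\qquad W:=-\kappa+3\Big[\Big(\sum_{j\in J}\phi(\theta^j)\Big)^2-|J|\Big].$$
The error is uniform with respect to $D$ and the cluster, and $|W|_1$ is bounded in terms of $d$. Let $B$ be the matrix $\hat W(\gamma-\gamma')$ on the cluster. We split the cluster into its part in $Z^m$, labelled $0$, and the rest, labelled $1$.

We claim that $B_{00}$ has an inverse bounded in terms of $d$. Note that
$$\phi^2=(1+\cos2\theta_0)\prod_{i\geq1}(1-\cos2\theta_i).$$
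Hence the nonzero Fourier coefficients of $2^dW/3$ are as follows:
\begin{itemize}
\item $2^d-3^{d-1}$ at $\gamma=0$;
\item $\pm2^{d-s}$ at the points which involve one block and have $s\geq1$ entries $\pm2$, all other entries being $0$;
\item $\pm2$ at the points which involve two blocks, with all entries in these blocks equal to $\pm1$.
\end{itemize}
All these points have $k=0$ and length at most $2\sqrt d$. By Lemma \ref{LemShell} $(a)$, the case $s=d$ does not occur in $B_{00}$. Thus $2^dB_{00}/3$ is an integer matrix congruent to the identity modulo $2$. By Lemma \ref{LemShell} $(b)$ it is a direct sum of matrices of bounded size, with bounded entries. Each of them has an odd determinant, and the claim follows.

Now multiply $L_D$ on both sides by the diagonal matrix which equals $1/\alpha$ on part $0$ and $1$ on part $1$. The result is
$$\begin{pmatrix}B_{00}&0\\0&m-D\end{pmatrix}+\begin{pmatrix}0&\alpha B_{01}\\\alpha B_{10}&\alpha^2B_{11}\end{pmatrix}+o(1).$$
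On part $1$ we have $|m-D|\geq1$. So the first matrix has an inverse bounded in terms of $d$. We choose $\alpha_0$ small and then $m$ large. The Neumann series converges, with a bound independent of the cluster.
\end{proof}

\begin{Lem}\label{LemKernel}
Let $m$ be large. Suppose that either $q\equiv1$, or $f=0$ and $L_{D^0}$ is injective. Then $(L2)$ holds.
\end{Lem}
\begin{proof}
The functions $\partial_0U(\theta^j)$ lie in the kernel, because (\ref{Lim}) is invariant under shifts of $\theta^j_0$. Let $h=h_0(y)+\sum_jh_j(\theta^j)$ be an odd element of the kernel. The equation $L_{D^X}h=0$ is the linearization of (\ref{Sys}), that is,
\begin{equation}\label{eqLin}
L_{D^0}h_0=-6qw\sum_{j\geq1}\av{Uh_j},\qquad Gh_j=-6\rho\,U\quad(j\geq1),
\end{equation}
where
$$Gg:=(\Box+S-3\av{U^2})g+3\Pi(U^2g)-6\av{Ug}U,\qquad\rho:=\av{qwh_0}+\sum_{j\geq1}\av{Uh_j}.$$

The operator $G$ preserves parity in $\theta_0$. Its compression to the harmonics $r\geq2$ has an inverse of norm $O(1/m)$. On functions odd in $\theta_0$ its kernel is therefore at most one dimensional, and is spanned by $\partial_0U$. On functions even in $\theta_0$ we have
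$$\av{\phi\,G\phi}=\big(-\kappa-3+3(3/2)^d-6\big)\alpha^2+O(1/m)=2\kappa\alpha^2+O(1/m).$$
So $G$ is invertible there, and $\beta:=\av{U\,G^{-1}U}=1/(2\kappa)+O(1/m)$.

It follows that $h_j=-6\rho\,G^{-1}U+c_j\partial_0U$ and $\sum_j\av{Uh_j}=-6n\beta\rho$. If $f=0$, then $w=0$ and so $h_0=0$. If $q\equiv1$, then $L_{D^0}^{-1}$ is uniformly bounded and $|w|_1=o(1)$, so (\ref{eqLin}) gives $|h_0|_\infty=o(n)|\rho|$. In both cases the definition of $\rho$ yields
$$\rho\,\big(1+6n\beta+o(n)\big)=0.$$
Hence $\rho=0$, $h_0=0$ and $h_j=c_j\partial_0U$.
\end{proof}

\noindent{\it Proof of Theorem \ref{Th1}.} For every large $m=b_0\ell^2$, Lemmas \ref{LemLimit}--\ref{LemKernel} verify the assumptions of Theorem \ref{ThGlue}. We obtain a solution with $\av{u^2}\geq n\alpha_0^2/8$, which is smooth if $f$ is smooth. Since $n\to\infty$ as $m\to\infty$, these solutions form an unbounded sequence.\hfill$\square$

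\section{Variable coefficients}\label{SecVariable}

Let $f=0$, $q>0$ and $\av q=1$. Fix $m$ so large that the results of Section \ref{SecForced} apply and $n>2d$. Put
$$q_s:=1+s(q-1),\qquad\mathcal S:=\{s\in\C:\ \mathrm{Re}\,q_s>0\hbox{ on }\T^d\}.$$
Then $\mathcal S$ is an open convex set containing $[0,1]$. The function $v=\sum_jU(\theta^j)$ from Lemma \ref{LemLimit} does not depend on $s$. Let $L_D^s$ be the limit operators for $V=3q_sv^2$. They are invertible at $s=0$ by Lemma \ref{LemInv}. We shall show that there are only countably many $s\in\mathcal S$ for which one of them fails to be injective.

Let $\cD$ consist of $\cD_0$, the translates of $D^0$, and the constant function $\infty$. We give $\cD$ the topology of pointwise convergence. Let $e_\gamma$ be the evaluation at $\gamma$, regarded as a linear functional on the real polynomials of degree at most $2$ on $\Gamma$. Put
$$\mathrm{rk}\,D:=\dim\mathrm{span}\{e_\gamma:\gamma\in Z_D\}.$$
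The rank is bounded by the dimension of this space of polynomials.

\begin{Lem}\label{LemRank}
The space $\cD$ is compact and countable. If $D_i\to D$ in $\cD$, then for large $i$ either $\mathrm{rk}\,D_i>\mathrm{rk}\,D$ or $D_i=D$.
\end{Lem}
\begin{proof}
A diagonal argument shows that $\cD_0$ is closed in $(\Z\cup\{\infty\})^\Gamma$. Consider a limit of translates $D^0(\cdot+\gamma_i)$ with $|\gamma_i|\to\infty$. If the block components of $\gamma_i$ are unbounded, the limit is the constant $\infty$. Otherwise the components $k$ tend to infinity, and the limit is also that of $D^X(\cdot+\gamma_i)$. It is then produced by the escaping sequence $\pi_{\nu_i}\gamma_i$, provided that $\nu_i$ grows fast enough. So $\cD$ is compact.

Given $D$, choose a finite set $F\subset Z_D$ such that $(e_\beta)_{\beta\in F}$ is a basis of the span above. Then
\begin{equation}\label{eqDet}
\gamma\in Z_D\iff e_\gamma=\sum_{\beta\in F}c_\beta e_\beta\hbox{ for some }c_\beta\in\R,
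\end{equation}
and in this case $D(\gamma)=\sum c_\beta D(\beta)$. For $D\in\cD_0$ this holds because $D$ is a pointwise limit of polynomials of degree at most $2$. For a translate of $D^0$ it holds because $D$ is such a polynomial restricted to an affine subspace.

Thus $D$ is determined by $F$ and $D|_F$, and $\cD$ is countable. If $D_i\to D$, then $D_i=D$ on $F$ for large $i$. So $\mathrm{rk}\,D_i\geq\mathrm{rk}\,D$, and equality implies $D_i=D$ by (\ref{eqDet}).
\end{proof}

The next lemma deals with the operators which are invariant under a translation. Here the sign of the nonlinearity is decisive.

\begin{Lem}\label{LemPeriodic}
Let $D\in\cD$ and suppose that $D(\cdot+\beta)=D$ for some $\beta\in\Gamma\setminus\{0\}$. Then $L^s_D$ is injective for every $s\in\mathcal S$.
\end{Lem}
\begin{proof}
Since $Q$ is nondegenerate, $D$ is not a translate of $D^0$. So we may assume that $D\in\cD_0$. Let $\gamma\in Z_D$. For large $\nu$, the form $Q$ takes the same value at the three points $\eta_\nu+\pi_\nu(\gamma+i\beta)$, $i=0,1,2$. Hence $\pi_\nu\beta$ is a nonzero null vector which is $Q$-orthogonal to $\eta_\nu+\pi_\nu\gamma$. As $Q$ is Lorentzian, this implies $D(\gamma)\leq0$.

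By (\ref{eqVJ}), on every cluster
$$\mathrm{Re}\,V_J\geq c:=3(n-2d)\av{U^2}\min\mathrm{Re}\,q_s>0.$$
Therefore $\mathrm{Re}(L_D^sg,g)_{\ell^2}\geq c\|g\|^2_{\ell^2}$ for all finitely supported $g$ on $Z_D$.

Let $h$ be a bounded solution of $L^s_Dh=0$, extended by zero outside $Z_D$. To pass from $\ell^2$ to bounded sequences we use a commutator argument as in Sj\"ostrand \cite{Sjostrand}. For large $R$, let $\chi$ range over the translates of the function $\max\{0,1-|\gamma|/R\}$, and put $H:=\sup_\chi\|\chi h\|_{\ell^2}<\infty$. The function $\chi(\cdot+\gamma)-\chi$ is bounded by $\min\{1,|\gamma|/R\}$. Its support is covered by a bounded number of balls of radius $R/2$. Hence
$$c\|\chi h\|_{\ell^2}\leq\|L_D^s(\chi h)\|_{\ell^2}\leq\sum_\gamma|\hat V(\gamma)|\,\|(\chi(\cdot+\gamma)-\chi)h\|_{\ell^2}\leq CH\sum_\gamma|\hat V(\gamma)|\min\Big\{1,\frac{|\gamma|}R\Big\},$$
where $C$ does not depend on $R$. The last sum tends to $0$ as $R\to\infty$. Taking the supremum over $\chi$ gives $H=0$ for large $R$.
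\end{proof}

We shall use the analytic Fredholm theorem in the following form (see \cite[Ch.~IV, \S5]{Kato} and \cite[Ch.~XI]{GGK}). Consider a holomorphic family of bounded operators between two Banach spaces, defined on a connected open subset of $\C$. Suppose that every operator has closed range and finite dimensional kernel, and that one of them is invertible. Then the operators are invertible outside a discrete set.

\begin{Lem}\label{LemCountable}
The set of $s\in\mathcal S$ such that $L_D^s$ is not injective for some $D\in\cD$ is countable.
\end{Lem}
\begin{proof}
Let $\Sigma_r$ be the set of $s\in\mathcal S$ such that $L_D^s$ is not injective for some $D$ of rank at most $r$. Then $\Sigma_0=\emptyset$ and $0\notin\Sigma_r$.

The set $\Sigma_r$ is closed in $\mathcal S$. Indeed, take a sequence of bounded solutions, normalize them in $\ell^\infty$, and translate them so that their modulus at the origin is at least $1/2$. By Lemma \ref{LemRank}, a subsequence converges pointwise to a nonzero bounded solution for some $D$ of rank at most $r$.

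Suppose that $\Sigma_{r-1}$ is countable. Then $\mathcal S':=\mathcal S\setminus\Sigma_{r-1}$ is open and connected, and it contains $0$. Let $D$ have rank $r$. By Lemma \ref{LemPeriodic} we need only consider the case in which the translates of $D$ are all distinct. We claim that for each $s\in\mathcal S'$ there are $C$ and a finite set $F\subset Z_D$ such that
\begin{equation}\label{eqSemi}
\|h\|_{\ell^\infty}\leq C\Big(\|L_D^sh\|_{\ell^\infty}+\max_F|h|\Big).
\end{equation}

Otherwise there are $h_i$ of norm $1$ which tend to $0$ pointwise and satisfy $\|L_D^sh_i\|_{\ell^\infty}\to0$. Choose $\gamma_i$ with $|h_i(\gamma_i)|\geq1/2$. Then $|\gamma_i|\to\infty$. Along a subsequence, the functions $D(\cdot+\gamma_i)$ are distinct and converge to some $D'\in\cD$. By Lemma \ref{LemRank}, $\mathrm{rk}\,D'<r$. Along a further subsequence, $h_i(\cdot+\gamma_i)$ converges pointwise to a nonzero element of the kernel of $L_{D'}^s$. This contradicts $s\notin\Sigma_{r-1}$.

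By (\ref{eqSemi}), $L_D^s$ has closed range and finite dimensional kernel for all $s\in\mathcal S'$. It is affine in $s$ and invertible at $s=0$. So it is invertible outside a discrete subset of $\mathcal S'$. Since $\cD$ is countable, $\Sigma_r$ is countable. The rank is bounded, so the lemma follows by induction on $r$.
\end{proof}

\noindent{\it Proof of Theorem \ref{Th2}.} We pass to the torus and denote the given coefficient, not yet normalized, by $\tilde q$. Put $q:=\tilde q/\av{\tilde q}$. For $\lambda\geq0$ the function $\tilde q+\lambda$ is a positive multiple of $q_s$, where
$$s=\frac{\av{\tilde q}}{\av{\tilde q}+\lambda}\in(0,1].$$
The multiple is removed by rescaling $u$, and the map $\lambda\mapsto s$ is injective.

Let $\Sigma$ be the union, over all large $m=b_0\ell^2$, of the sets in Lemma \ref{LemCountable}. It is countable. If $s\in(0,1]\setminus\Sigma$, then $(L1)$ holds for the coefficient $q_s$ and every large $m$, and $(L2)$ follows from Lemma \ref{LemKernel}. For each such $m$, Theorem \ref{ThGlue} gives a solution with $\av{u^2}\geq n\alpha_0^2/8$, which is smooth if $q$ is smooth. Letting $m\to\infty$ completes the proof.\hfill$\square$

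\end{document}
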